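\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\C}{\mathbb{C}}
\renewcommand*{\k}{\mathbb{F}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\G}{\mathcal{G}}
\newcommand*{\I}{\mathcal{I}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand*{\Ver}{\mathrm{Ver}_p}

\title{Edge connection matrices and tensor invariants\\ in positive characteristic}
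\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draisma and Regts expressed the ranks of the edge connection matrices of a vertex model, over an algebraically closed field of characteristic zero, as dimensions of spaces of invariant tensors. We determine these ranks in every characteristic $p>0$. Their formula holds, with the same number of colors, once the stabilizer is formed in the Verlinde category. Its natural version for ordinary stabilizers holds precisely when $p\le3$. We also prove that over a perfect field of characteristic $p$, a normalized graph invariant is the partition function of an ordinary vertex model if and only if its edge connection rank is exponentially bounded. This statement is false in characteristic zero. Over an algebraically closed field we find all possible numbers of colors.
\\[.5cm]
\textbf{Keywords:} Edge connection matrix, partition function, positive characteristic, tensor invariants, Verlinde category, vertex model.
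\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a field $\k$ of characteristic $p$ and an $n$-dimensional vector space $V$ over $\k$ that carries a nondegenerate symmetric bilinear form. The orthogonal group $O(V)$ acts on $R=SV^*$ and on its dual. For $h\in R^*$ we write $\stab(h)$ for the stabilizer, taken as a group scheme. For $p=0$, Draisma and Regts \cite{DR} described the tensors invariant under suitable stabilizers by graphs with open ends, and so answered a question of Szegedy. The present paper removes the restriction on the characteristic.

We need some terminology. Put $\N=\{0,1,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Graphs are finite and may have loops, multiple edges and \emph{circles} $\bigcirc$, which are edges without vertices. Their isomorphism classes form the set $\G$, and a map $f:\G\to\k$ is a \emph{graph invariant}. It is \emph{multiplicative} if $f(\emptyset)=1$ and it takes disjoint unions to products.

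An element $h\in R^*$ is an \emph{$n$-color vertex model} \cite{HJ}. It is the same as a sequence of symmetric tensors $h_d\in V^{\otimes d}$, $d\in\N$. Its \emph{partition function} $f_h(G)$ is computed by placing $h_d$ at each vertex of degree $d$ and contracting along the edges, with a factor $n$ for each circle. If $V$ has an orthonormal basis, with coordinates $x_1,\ldots,x_n$, then we call the model \emph{standard}, and
\begin{equation}
f_h(G)=\sum_{\phi:EG\to[n]}\ \prod_{v\in VG}h\Big(\prod_{e\in\delta(v)}x_{\phi(e)}\Big),
\end{equation}
where $\delta(v)$ is the multiset of edges at $v$.

\begin{rem}
We regard $V$ and its form as part of the model. Over an algebraically closed field every model is standard, except that for $p=2$ the form may be alternating.
\end{rem}

A \emph{$k$-fragment} is a graph with $k$ vertices of degree one, its \emph{open ends}, labeled $1,\ldots,k$. The $k$-fragments form the set $\F_k$. For $F,F'\in\F_k$, the graph $F*F'$ arises by deleting the open ends and fusing the edges at equally labeled ends. The \emph{edge connection matrix} of $f$ is
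\begin{equation}
M_{f,k}=\big(f(F*F')\big)_{F,F'\in\F_k}.
\end{equation}
Szegedy \cite{Sz} asked for the ranks of these matrices when $f$ is a partition function. Regts \cite{Regts} settled the real case, and Draisma and Regts \cite{DR} the case of algebraically closed fields of characteristic zero.

Now let $p>0$. If $\sigma\in O(V)$ satisfies $\sigma^p=1$, then $V$ is a $\Z/p$-module. It determines an object $\ol V$ of the Verlinde category $\Ver$, which is the category of $\Z/p$-modules modulo the maps that traces cannot detect. A $\sigma$-invariant model $h$ induces a model $\ol h$ on $\ol V$, and this has a stabilizer $\stab(\ol h)$ in the orthogonal group of $\ol V$. Section~\ref{sec:frame} gives the definitions. Our answer to Szegedy's question is as follows.

\begin{theorem}\label{thm:main}
Let $\k$ be algebraically closed of characteristic $p>0$ and let $h$ be an $n$-color vertex model. Then there is an $n$-color vertex model $h'$, on a space $V$, which is fixed by some $\sigma\in O(V)$ with $\sigma^p=1$, such that $f_{h'}=f_h$ and
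\begin{equation}\label{eq:main}
\rk(M_{f_h,k})=\dim\big(\ol V^{\otimes k}\big)^{\stab(\ol{h'})}\qquad\text{for all }k\in\N.
\end{equation}
\end{theorem}

When $\sigma=1$ the bars have no effect, and \eqref{eq:main} is the formula of \cite{DR}. Ranks do not change under field extension, so the two results together cover all fields.

The proof uses little about $f_h$ beyond the growth of the ranks, and it also characterizes partition functions. For $\pi\in S_m$, let $P_\pi$ be the $2m$-fragment whose edges join $i$ to $m+\pi(i)$. Consider the condition
\begin{equation}\tag{$\mathrm{A}_n$}
\sum_{\pi\in S_{n+1}}\sgn(\pi)f(F*P_\pi)=0\qquad\text{for all }F\in\F_{2n+2}.
\end{equation}

\begin{theorem}\label{thm:char}
Let $\k$ be a perfect field of characteristic $p>0$, for instance a finite field. For $f:\G\to\k$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $f$ is the partition function of a standard vertex model over $\k$.
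\item[\rm(ii)] $f(\emptyset)=1$, and there is an $r$ with $\rk(M_{f,k})\le r^k$ for all $k\in\N$.
\item[\rm(iii)] $f$ is multiplicative and satisfies $(\mathrm A_n)$ for some $n\in\N$.
\end{enumerate}
\end{theorem}

Perfectness cannot be dropped for any $p$ (Example~\ref{ex:imperfect}). For the quantitative form of the theorem, put $q_i=\sin(i\pi/p)/\sin(\pi/p)$.

\begin{theorem}\label{thm:colors}
Let $\k$ be algebraically closed of characteristic $p>0$ and let $f$ satisfy {\rm(ii)}. There are $m_1,\ldots,m_{p-1}\in\N$ such that $n_0=\sum_i im_i$ and $\rho=\sum_i q_im_i$ have the following properties.
\begin{enumerate}
\item[\rm(a)] $f$ is the partition function of an $n$-color model if and only if $n\in n_0+p\N$. This happens if and only if $f(\bigcirc)=n$ in $\k$ and $(\mathrm A_n)$ holds.
\item[\rm(b)] $\rk(M_{f,k})\le\rho^k$ for all $k$, and $\lim_{k\to\infty}\rk(M_{f,2k})^{1/2k}=\rho$.
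\end{enumerate}
In particular $\rho\le n_0\le(p-1)\rho$. Each of these bounds is attained by some $f$ with $\rho>0$.
\end{theorem}

In characteristic zero, partition functions were characterized through identities of type $(\mathrm A_n)$ by Draisma, Gijswijt, Lov\'asz, Regts and Schrijver \cite{DGLRS}, and through the bound $f(\bigcirc)^k$ on the ranks by Schrijver \cite{Sch}. There (ii) does not imply (i). Regts and Sevenster \cite{RS} therefore introduced mixed partition functions, which have fermionic colors, and conjectured that over $\C$ these are the invariants satisfying (ii). Whistler \cite{Wh} recently proved this and identified the growth rate of the ranks with the least number of colors. Theorems~\ref{thm:char} and~\ref{thm:colors} solve the corresponding problems in characteristic $p$, where no new kind of model turns out to be needed.

The first half of our proof follows Whistler's route through a semisimple category of fragments. In place of Deligne's theorem on super vector spaces we use the theorem of Coulembier, Etingof and Ostrik \cite{CEO}. This only yields a model in $\Ver$. The new steps are the lifting of that model to an ordinary one with the optimal number of colors, the descent to the ground field, and the analysis of ordinary stabilizers.

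The paper is arranged as follows. Section~\ref{sec:versus} shows how the formula of \cite{DR} breaks down, and states for which $p$ ordinary stabilizers can still be used (Theorem~\ref{thm:ordinary}). Section~\ref{sec:frame} sets up the framework and states the parameterization of invariant tensors that underlies Theorem~\ref{thm:main} (Theorem~\ref{thm:main2}). Section~\ref{sec:ver} constructs a model in $\Ver$. Section~\ref{sec:lift} lifts it and proves Theorems~\ref{thm:main2}, \ref{thm:colors} and~\ref{thm:main}. Theorem~\ref{thm:char} is proved in Section~\ref{sec:perfect} and Theorem~\ref{thm:ordinary} in Section~\ref{sec:ordinary}.

\section{Characteristic zero versus characteristic $p$}\label{sec:versus}

The result that we extend is the following.

\begin{theorem}[\cite{DR}]\label{thm:DR}
Let $\k$ be algebraically closed of characteristic zero. For every $h\in R^*$ there is an $h'\in R^*$ with $f_{h'}=f_h$ and $\rk(M_{f_h,k})=\dim(V^{\otimes k})^{\stab(h')}$ for all $k$.
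\end{theorem}

This is false for every $p>0$. If $n=p$ and $h=0$, then $M_{f_h,2}=0$, although $V\otimes V$ contains a nonzero $O(V)$-invariant. For $p\ge5$ it does not even help to change the space $V$, because of the next lemma.

\begin{lemma}\label{lem:ordgrowth}
If $H\subseteq O(W)$ is a closed subgroup scheme, then $\big(\dim(W^{\otimes2k})^H\big)^{1/2k}$ tends to $\dim W$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $m=\dim W$. The dimension in question is at most $m^{2k}$ and at least $\dim\End_{GL(W)}(W^{\otimes k})$. The latter space is defined by linear equations with integer coefficients, so it suffices to bound it from below in characteristic zero. There its dimension is $\sum\mu_\lambda^2$, where $W^{\otimes k}=\bigoplus(S_\lambda W)^{\mu_\lambda}$. By the Cauchy--Schwarz inequality,
\[
m^{2k}\le\sum\mu_\lambda^2\cdot\sum(\dim S_\lambda W)^2=\sum\mu_\lambda^2\cdot\dim S^k(\End W).
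\]
The last factor is polynomially bounded in $k$.
\end{proof}

\begin{example}
Let $p\ge5$, $n=3$ and $h=0$. Theorem~\ref{thm:colors} gives $n_0=3$, so $\rho$ is one of $3$, $1+q_2$ and $q_3$, the last being the smallest. The model is fixed by an element of $O(V)$ of order $p$ with a single Jordan block. Hence $\rho\le q_3$, by \eqref{eq:upper} below, and so $\rho=q_3=1+2\cos(2\pi/p)$. This is not an integer. By Lemma~\ref{lem:ordgrowth}, the ranks are not the dimensions of the invariants of any ordinary orthogonal representation.
\end{example}

A more promising repair is to count the trivial direct summands of $V^{\otimes k}$. For $H\subseteq O(V)$, their number $\nu_k(H)$ is the rank of the bilinear form on $(V^{\otimes k})^H$. If $H$ is linearly reductive, as the groups in \cite{DR} are, then $\nu_k(H)=\dim(V^{\otimes k})^H$.

\begin{theorem}\label{thm:ordinary}
Let $\k$ be algebraically closed of characteristic $p>0$. If $p\le3$, then for every $n$-color model $h$ there is an $n$-color model $h'$ with $f_{h'}=f_h$ and
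\begin{equation}\label{eq:nu}
\rk(M_{f_h,k})=\nu_k(\stab(h'))\qquad\text{for all }k\in\N.
\end{equation}
If $p\ge5$, then there is a $4$-color model $h$ for which no such $h'$ exists.
\end{theorem}

\section{Framework and preliminaries}\label{sec:frame}

From now on $p>0$. Outside Section~\ref{sec:perfect}, the field $\k$ is algebraically closed.

We recall the Verlinde category; see \cite{Os,CEO}. The indecomposable modules for $\Z/p=\langle\sigma\rangle$ are the Jordan blocks $J_1,\ldots,J_p$, with $\dim J_i=i$ and $J_p$ free. A homomorphism $a:U\to U'$ is \emph{negligible} if $\tr(a'a)=0$ for all homomorphisms $a':U'\to U$. Dividing out the negligible homomorphisms gives the semisimple symmetric tensor category $\Ver$. The quotient functor $U\mapsto\ol U$ is full and symmetric monoidal, and it kills $J_p$. The simple objects are $L_i=\ol{J_i}$ for $1\le i<p$, and $L_1=\one$ is the unit. For a module without free summands, the negligible endomorphisms form the Jacobson radical. So a homomorphism between such modules is invertible if its image in $\Ver$ is.

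The Frobenius--Perron dimension $|X|$ is additive and multiplicative, and $|L_i|=q_i\ge1$. For odd $p$ we have $L_{p-1}\otimes L_{p-1}\cong\one$, and $L_{p-1}$ is the odd line in a copy of the category of super vector spaces. The categories $\mathrm{Ver}_2$ and $\mathrm{Ver}_3$ are those of vector spaces and of super vector spaces, respectively.

A \emph{model} $y$ in a symmetric tensor category consists of an object $X$, a symmetric morphism $c:\one\to X\otimes X$, and $S_d$-invariant morphisms $y_d:\one\to X^{\otimes d}$ for $d\in\N$. We require that $c$ induces an isomorphism $X^*\to X$. The inverse of this isomorphism is a symmetric form $X\otimes X\to\one$, which induces a bilinear form $\langle\cdot,\cdot\rangle$ on each space $\Hom(\one,X^{\otimes k})$. Vertex models are the models in the category of vector spaces.

Let $\k\F_k$ be the space of formal linear combinations of $k$-fragments. Placing $y_d$ at the unlabeled vertices of degree $d$ and contracting along the edges defines a linear map
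\[
t_y:\k\F_k\to\Hom(\one,X^{\otimes k}).
\]
An edge with two open ends is sent to $c$. For $k=0$ we obtain the partition function $f_y$, and in general
\begin{equation}\label{eq:gram}
f_y(F*F')=\langle t_y(F),t_y(F')\rangle.
\end{equation}
Symmetric monoidal linear functors preserve these constructions. In particular, a $\sigma$-invariant vertex model $h$ gives a model $\ol h$ in $\Ver$ with $f_{\ol h}=f_h$. For a model $y$ in $\Ver$, equation \eqref{eq:gram} yields
\begin{equation}\label{eq:upper}
\rk(M_{f_y,k})\le\dim t_y(\k\F_k)\le|X|^k.
\end{equation}

Given a graph invariant $f$, let $\I_k\subseteq\k\F_k$ consist of all $\gamma$ with $f(\gamma*F)=0$ for every $F\in\F_k$. As in \cite{DR}, we call $y$ \emph{nondegenerate} if $\ker t_y=\I_k$ for all $k$, where $f=f_y$. Equivalently, the first inequality in \eqref{eq:upper} is always an equality.

Stabilizers in $\Ver$ are defined in the same way as supergroups. For each commutative algebra $A$ in $\Ver$, possibly of infinite length, consider the group of $A$-linear automorphisms of $X\otimes A$ whose tensor powers fix $c$ and all $y_d$. This functor is an affine group scheme $\stab(y)$ in $\Ver$. We write $(X^{\otimes k})^{\stab(y)}$ for the vector space of morphisms $\one\to X^{\otimes k}$ fixed by all these automorphisms. If $X$ is a sum of copies of $\one$, these are the usual stabilizer and its usual invariants.

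The next theorem parameterizes the invariant tensors by fragments. By nondegeneracy it gives the rank formula \eqref{eq:main}; the number of colors is dealt with in Section~\ref{sec:lift}.

\begin{theorem}\label{thm:main2}
Let $f$ satisfy condition {\rm(ii)} of Theorem~\ref{thm:char}. Then there is a $\sigma$-invariant vertex model $h'$, on a $\Z/p$-module $V$ without free summands, such that $f_{h'}=f$, the model $y=\ol{h'}$ is nondegenerate, and
\begin{equation}\label{eq:param}
t_y(\k\F_k)=\big(\ol V^{\otimes k}\big)^{\stab(y)}\qquad\text{for all }k\in\N.
\end{equation}
\end{theorem}

We will use the following fact, which goes back to Almkvist and Fossum \cite{AF}. For completeness we give the short proof.

\begin{lemma}\label{lem:sym}
For $2\le i<p$, the symmetrizing idempotent of $S_{p-1}$ acts as zero on $L_i^{\otimes(p-1)}$. Hence $S^dL_i=0$ for all $d\ge p-1$.
\end{lemma}

\begin{proof}
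We show by descending induction on $i\le p$ that $S^dJ_i$ is free when $p-i<d<p$. For $i=p$, the generator $\sigma$ permutes the monomials of degree $d$ without fixed points. Multiplication by a nonzero fixed vector of $J_i$ gives an exact sequence
\[
0\to S^{d-1}J_i\to S^dJ_i\to S^dJ_{i-1}\to0.
\]
If $p-i+1<d<p$, the first two terms are free. Free modules are injective, so the third term is free as well. Finally, for $i\ge 2$ the image of the idempotent on $J_i^{\otimes(p-1)}$ is the free module $S^{p-1}J_i$, which vanishes in $\Ver$.
\end{proof}

\section{Models in the Verlinde category}\label{sec:ver}

Let $f$ be multiplicative. Consider the category with objects $X_f^{\otimes k}$, $k\in\N$, and
\[
\Hom(X_f^{\otimes k},X_f^{\otimes l})=\k\F_{k+l}/\I_{k+l}.
\]
Composition is gluing and the tensor product is disjoint union. Both are well defined, since anything attached to an element of $\I_{k+l}$ can be absorbed into the fragment against which it is tested. Let $\cC_f$ be the completion of this category under direct sums and direct summands. It is rigid and symmetric, with $\End(\one)=\k$. By construction, its trace pairings $(a,a')\mapsto\tr(a'a)$ are nondegenerate. The edge with two open ends and the one-vertex stars form a model on $X_f$ with partition function $f$.

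Condition (ii) for $k=0$ makes $f$ multiplicative, so this construction applies to the invariants we are interested in. The argument for the next lemma is Schrijver's \cite{Sch}, in the form used by Whistler \cite{Wh}; see also \cite{EP}. It does not depend on the characteristic.

\begin{lemma}\label{lem:ss}
If $f$ satisfies {\rm(ii)}, then $\cC_f$ is a semisimple abelian category of moderate growth. That is, for each object $Y$ the length of $Y^{\otimes m}$ is exponentially bounded in $m$.
\end{lemma}

\begin{proof}
Every object $Y$ is a summand of a finite sum of powers of $X_f$. So $\dim\End(Y^{\otimes m})$ is exponentially bounded in $m$.

Suppose that $a\in\End(Y)$ is nilpotent and $\tr a\ne0$. Replacing $a$ by its last power with nonzero trace, we may assume that $\tr a^j=0$ for all $j\ge2$. For $\pi,\pi'\in S_m$, the trace of $\pi'^{-1}\pi a^{\otimes m}$ is then $(\tr a)^m$ if $\pi=\pi'$, and zero otherwise. So the $m!$ endomorphisms $\pi a^{\otimes m}$ are linearly independent, which is impossible for large $m$.

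Thus nilpotent endomorphisms have trace zero. The radical of $\End(Y)$ therefore lies in the kernel of the trace pairing, and so it vanishes. An idempotent complete additive category whose endomorphism algebras are finite-dimensional and semisimple is semisimple abelian \cite[Lemma~2]{Ja}. The length of $Y^{\otimes m}$ is at most $\dim\End(Y^{\otimes m})$.
\end{proof}

We now use two results. Let $\cC$ be a semisimple rigid symmetric tensor category over $\k$ of moderate growth, with $\End(\one)=\k$.
\begin{itemize}
\item There is a faithful symmetric tensor functor $\omega:\cC\to\Ver$, and it is unique up to isomorphism \cite[Theorem~1.1]{CEO}.
\item The tensor automorphisms of $\omega$ form an affine group scheme $\Gamma$ in $\Ver$. The functor $\omega$ identifies $\cC$ with the full subcategory of those $\Gamma$-modules on which the fundamental group of $\Ver$ acts in its canonical way \cite[\S8, Th\'eor\`eme~8.17]{De}. The coordinate algebra of $\Gamma$ is the coalgebra of matrix coefficients of $\omega$. As $\cC$ is semisimple, this means that
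\begin{equation}\label{eq:PW}
\k[\Gamma]=\bigoplus_{Y\text{ simple}}\omega(Y)^*\otimes\omega(Y).
\end{equation}
\end{itemize}

\begin{prop}\label{prop:ver}
Let $f$ satisfy {\rm(ii)}. Up to isomorphism there is exactly one nondegenerate model $y$ in $\Ver$ with $f_y=f$. If $X$ is its underlying object, then
\[
t_y(\k\F_k)=(X^{\otimes k})^{\stab(y)}\qquad\text{and}\qquad\lim_{k\to\infty}\rk(M_{f,2k})^{1/2k}=|X|.
\]
\end{prop}

\begin{proof}
Apply the two results to $\cC_f$, and let $y$ be the image under $\omega$ of the model on $X_f$. It is nondegenerate because $\omega$ is faithful. Conversely, any nondegenerate model with partition function $f$ defines a symmetric tensor functor $\cC_f\to\Ver$. So the uniqueness of $\omega$ gives the uniqueness of $y$.

A tensor automorphism of $\omega$ is determined by its component at $X_f$. An automorphism of $X\otimes A$ occurs as such a component precisely when it is compatible with all fragments. Fragments are built from permutations, stars, $c$ and the form inverse to $c$. Hence $\Gamma=\stab(y)$. Since $\cC_f$ is a full subcategory of the $\Gamma$-modules, the invariants in $X^{\otimes k}$ are the images of the morphisms $\one\to X_f^{\otimes k}$. This is the first assertion.

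For the second, write $X_f^{\otimes k}=\bigoplus Y^{\mu_Y}$ with distinct simple objects $Y$. Then $\rk(M_{f,2k})=\dim\End(X_f^{\otimes k})=\sum\mu_Y^2$. The Cauchy--Schwarz inequality gives
\[
|X|^{2k}=\Big(\sum\mu_Y|\omega(Y)|\Big)^2\le\rk(M_{f,2k})\sum_{\mu_Y>0}|\omega(Y)|^2.
\]
The summands of \eqref{eq:PW} with $\mu_Y>0$ make up the image of the $k$-fold product of the matrix coefficients $X^*\otimes X\to\k[\Gamma]$. Since $\k[\Gamma]$ is commutative, the last sum is at most $|S^k(X^*\otimes X)|$. The symmetric algebra of $X^*\otimes X$ is the tensor product of those of its simple summands. By Lemma~\ref{lem:sym}, each factor is a polynomial ring in one variable or has finite length. So $|S^k(X^*\otimes X)|$ is polynomially bounded in $k$. Together with \eqref{eq:upper}, this gives the limit.
\end{proof}

\section{A proof of Theorem \ref{thm:main2}}\label{sec:lift}

Each morphism of $\Ver$ lifts to a homomorphism of modules. A model, however, requires \emph{symmetric} lifts, and for $d\ge p$ we cannot average over $S_d$. The next lemma shows that the components which would cause trouble are zero.

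\begin{lemma}\label{lem:lift}
Let $V$ be a $\Z/p$-module without free summands. Every $S_d$-invariant morphism $u:\one\to\ol V^{\otimes d}$ is the image of a symmetric $\sigma$-invariant tensor in $V^{\otimes d}$.
\end{lemma}

\begin{proof}
Write $V=V_1\oplus\cdots\oplus V_s$ with indecomposable $V_j$. For $\phi:[d]\to[s]$ put $V_\phi=V_{\phi(1)}\otimes\cdots\otimes V_{\phi(d)}$, and let $u_\phi$ be the component of $u$ in $\ol{V_\phi}$. The group $S_d$ permutes the summands $V_\phi$ and the components $u_\phi$ in the same way. The stabilizer of $\phi$ is $S_\phi=\prod_jS_{\phi^{-1}(j)}$, and it fixes $u_\phi$. It suffices to lift $u_\phi$, for one $\phi$ in each orbit, to a tensor in $V_\phi$ fixed by $\sigma$ and by $S_\phi$. Summing its translates over $S_d/S_\phi$, and then summing over the orbits, gives a symmetric lift of $u$.

Suppose first that $|\phi^{-1}(j)|\ge p$ for some $j$ with $\dim V_j\ge2$. The symmetrizing idempotent on $p-1$ of these positions fixes $u_\phi$, and it is zero by Lemma~\ref{lem:sym}. So $u_\phi=0$, and we lift it to $0$.

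Otherwise the factors $S_{\phi^{-1}(j)}$ with $\dim V_j\ge2$ have order prime to $p$, and the remaining factors act trivially on $V_\phi$. We take any $\sigma$-invariant lift of $u_\phi$ and average it over the factors of the first kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $y$ be the model of Proposition~\ref{prop:ver}. Write its object as $X=\bigoplus_iL_i^{m_i}$ and put $V=\bigoplus_iJ_i^{m_i}$, so that $\ol V=X$. Use Lemma~\ref{lem:lift} to lift $c$ and all $y_d$ to symmetric $\sigma$-invariant tensors $c'$ and $h'_d$. The map $V^*\to V$ defined by $c'$ becomes invertible in $\Ver$, so it is invertible. Its inverse is a nondegenerate $\sigma$-invariant symmetric form on $V$. Thus $h'$ is a $\sigma$-invariant vertex model with $\ol{h'}=y$. Hence $f_{h'}=f_y=f$, and \eqref{eq:param} holds by Proposition~\ref{prop:ver}.
\end{proof}

We keep this notation, so $\dim V=\sum_iim_i=n_0$ and $|X|=\rho$. Let $a_m=\sum_{\pi\in S_m}\sgn(\pi)\pi$. The following observation is from \cite[Section~4]{CEO}.

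\begin{lemma}\label{lem:ad}
The element $a_{n+1}$ acts as zero on $X^{\otimes(n+1)}$ if and only if $n\ge n_0$.
\end{lemma}

\begin{proof}
If $n\ge n_0$, it already kills $V^{\otimes(n+1)}$. For the converse, choose $\phi:[n_0]\to[s]$ with $|\phi^{-1}(j)|=\dim V_j$ for all $j$. The block of $a_{n_0}$ from $V_\phi$ to itself has trace $\prod_j(\dim V_j)!\ne0$. So $a_{n_0}$ is nonzero on $X^{\otimes n_0}$. For $m\le n_0$ the element $a_{n_0}$ is a multiple of $a_m$ in the group algebra, so $a_m$ is nonzero on $X^{\otimes m}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:colors} and \ref{thm:main}]
An $n$-color partition function satisfies $f(\bigcirc)=n$ and $(\mathrm A_n)$, since $a_{n+1}$ kills the $(n+1)$-st tensor power of an $n$-dimensional space.

Assume these two conditions. Then $n\equiv n_0\pmod p$, because $f(\bigcirc)=\dim V$ in $\k$. As $y$ is nondegenerate, $(\mathrm A_n)$ says that $a_{n+1}$ is zero on $X^{\otimes(n+1)}$. So $n\ge n_0$ by Lemma~\ref{lem:ad}, and $n\in n_0+p\N$.

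Now let $n\in n_0+p\N$. Add to $V$, as orthogonal summands, $(n-n_0)/p$ copies of $J_p$, each with an orthonormal basis permuted cyclically by $\sigma$. Keep the tensors $h'_d$. The result is a $\sigma$-invariant $n$-color model whose image in $\Ver$ is still $y$. This proves (a). It also proves Theorem~\ref{thm:main}, by \eqref{eq:param} and the nondegeneracy of $y$.

Part (b) follows from \eqref{eq:upper} and Proposition~\ref{prop:ver}. The bounds on $n_0$ follow from $1\le q_i\le i\le p-1$. The lower bound is attained by any $1$-color model, and for $p=2$ the two bounds agree. The example below treats the upper bound for odd $p$.
\end{proof}

\begin{example}
Let $p$ be odd and $X=L_{p-1}^{12}$. We view $X$ as a purely odd space $W$, on which alternating tensors define models. Let $W$ be the orthogonal sum of symplectic planes $W_1,\ldots,W_6$, with $c=c_1+\cdots+c_6$. Put
\[
y_2=\sum_i\lambda_ic_i,\qquad y_4=\sum_{i<j}\ \sum_{l\ne i,j}w_{ijl}\wedge c_l,
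\]
and let all other $y_d$ be zero. Here the $\lambda_i$ are distinct, and for fixed $i<j$ the four tensors $w_{ijl}$ form a basis of $W_i\otimes W_j$.

Linear combinations of paths give the projections onto the $W_i$. Projecting the legs of $y_4$ onto $W_i,W_j,W_l,W_l$ and joining the last two gives a nonzero multiple of $w_{ijl}$. These tensors and their composites span $W\otimes W$. So $t_y$ is surjective for every $k$, and $y$ is nondegenerate. Hence $f_y$ has $\rho=12$ and $n_0=12(p-1)$.
\end{example}

\section{Perfect fields}\label{sec:perfect}

We will combine models in two ways. The tensor product of $h$ and $h'$ has vertex tensors $h_d\otimes h'_d$ on $V\otimes V'$, and its partition function is the pointwise product $f_hf_{h'}$. Their direct sum has vertex tensors $h_d+h'_d$ on the orthogonal sum $V\oplus V'$, and its partition function equals $f_h+f_{h'}$ on nonempty connected graphs. Products will let us descend along extensions of $p$-power degree, and sums along extensions of degree prime to $p$.

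\begin{proof}[Proof of Theorem \ref{thm:char}]
We have already seen that (i) implies (iii).

Assume (iii); for proving (ii) we may extend the field. De Concini and Procesi \cite[Theorem~4.2]{DP} showed that, in any characteristic, the kernel of $\k S_m\to\End((\k^n)^{\otimes m})$ is generated by $a_{n+1}$ when $m>n$. We apply this as in \cite[Section~4]{CEO}. Let $k\ge1$ and $r=n^k+1$, and let $\alpha\in\k S_{kr}$ be the signed sum of the permutations of $r$ blocks of size $k$. It kills $(\k^n)^{\otimes kr}$, so it lies in the ideal generated by $a_{n+1}$. By $(\mathrm A_n)$, it acts as zero on $X_f^{\otimes kr}$ in $\cC_f$. Composing $\alpha$ with $k$-fragments $F_1,\ldots,F_r$ on one side and $F'_1,\ldots,F'_r$ on the other gives $\det(f(F_i*F'_j))=0$. Thus $\rk(M_{f,k})\le n^k$. Multiplicativity gives $\rk(M_{f,0})=1$, so (ii) holds.

Assume (ii). We construct a standard model over $\k$ in four steps.

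\emph{Step 1: a model over a finite extension.} Let $K$ be the algebraic closure of $\k$, which is Galois over $\k$. Let $y$ be the model of Proposition~\ref{prop:ver} over $K$, on $X=\bigoplus L_i^{m_i}$. The category $\Ver$ and its simple objects are defined over the prime field, so $\Gal(K/\k)$ acts on the models on $X$. For $s\in\Gal(K/\k)$, the model $sy$ is nondegenerate with partition function $f$. By uniqueness, $sy=g_sy$ for some $g_s\in\Aut(X)=\prod GL_{m_i}(K)$.

The closed subgroups of $\Aut(X)$ that fix $c,y_0,\ldots,y_d$ form a descending chain. So for some $d$, every element fixing these morphisms fixes $y$. Choose a finite Galois extension $E/\k$ over which $c,y_0,\ldots,y_d$ are defined. If $s$ fixes $E$, then $g_s$ fixes these morphisms, and so $sy=y$. Hence $y$ is defined over $E$. The linear surjections of Lemma~\ref{lem:lift} are defined over the prime field. Therefore $y$ lifts to a vertex model $h$ over $E$ with $f_h=f$.

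\emph{Step 2: removing the $p$-part of the degree.} Let $P$ be a Sylow $p$-subgroup of $\Gal(E/\k)$ and let $E'$ be its fixed field. The group $P$ acts semilinearly on the tensor product of the conjugate models $sh$, $s\in P$, preserving the form and the vertex tensors. By Galois descent we obtain a model over $E'$ with partition function $G\mapsto f(G)^{|P|}$. Since $E'$ is perfect, $x\mapsto x^{|P|}$ is an automorphism of $E'$. Applying its inverse to all coefficients gives a model over $E'$ with partition function $f$.

\emph{Step 3: descending to $\k$.} The direct sum of the $[E':\k]$ conjugates of this model descends to $\k$ in the same way. On nonempty connected graphs its partition function is $[E':\k]f$. Take the direct sum of $m$ copies, where $m[E':\k]\equiv1\pmod p$. By multiplicativity, the result is a model over $\k$ with partition function $f$.

\emph{Step 4: an orthonormal basis.} Let $V$ be the space of this model and $B$ its Gram matrix. Every symmetric matrix is a linear combination of matrices $vv^T$. Every $a\in\k$ is a sum of squares: for $p=2$ by perfectness, and for odd $p$ because $a=(\frac{a+1}2)^2+(p-1)(\frac{a-1}2)^2$. So $B=Z^TZ$ for a matrix $Z$, say with $N$ rows. By adding zero rows we arrange that $N\equiv\dim V\pmod p$. Then $Z$ embeds $V$ isometrically in the standard space $\k^N$. The direct sum with the zero model on $V^\perp$ is standard and has partition function $f$.
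\end{proof}

\begin{example}\label{ex:imperfect}
Over imperfect fields, (ii) need not imply (i). For $p=2$, let $a\in\k$ be a nonsquare. The $1$-color model over $\k(\sqrt a)$ with $h_1=\sqrt a$ and all other $h_d=0$ has a $\k$-valued partition function, whose value on a single edge is $a$. For a standard model over $\k$ this value is a square.

For odd $p$ there is an obstruction that does not depend on the form. Let $\k=\mathbb F_p(s,t)$ and let $D$ be the cyclic division algebra of degree $p$ generated by $x,z$ with $x^p-x=s$, $z^p=t$ and $zx=(x+1)z$. Let $U$ be its $p$-dimensional simple module over the separable closure. Give $V=U\oplus U^*$ the hyperbolic form, and view $\tilde x=x\oplus x^T$ and $\tilde z=z\oplus z^T$ as symmetric tensors. Let $h_2=\tilde x$, let $h_4$ be the sum of the six placements of $\tilde z\otimes c$, and let all other $h_d$ be zero. By the Skolem--Noether theorem, $h$ is isomorphic to its Galois conjugates. So $f_h$ is $\k$-valued, and it satisfies (ii).

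Closing a loop on $h_4$ gives $4\tilde z$, since $\dim V=\tr\tilde z=0$ in $\k$. A model for $f_h$ over $\k$ would therefore give a representation $W$ of the free algebra on $x,z$, over $\k$, with the same character as $U\oplus U^*$. The simple modules $U$ and $U^*$ are not isomorphic, as $zx=(x-1)z$ on $U^*$. By the linear independence of characters, $U$ has multiplicity $1$ modulo $p$ in $W$ over the algebraic closure. But the only simple module over $\k$ in which $U$ occurs is $D$, where it occurs $p$ times. This is a contradiction.
\end{example}

\section{Ordinary stabilizers}\label{sec:ordinary}

It remains to prove Theorem~\ref{thm:ordinary}. We begin with the positive part.

\begin{proof}[Proof of Theorem \ref{thm:ordinary} for $p\le3$]
Let $y$ be the model of Proposition~\ref{prop:ver} for $f=f_h$, and let $\Gamma=\stab(y)$. For $p=2$ this is an ordinary group scheme with representation category $\cC_f$, so it is linearly reductive. For $p=3$ it is a supergroup scheme. Each of its modules is the sum of an object of $\cC_f$ and the parity shift of such an object, so it is again linearly reductive. By a theorem of Masuoka \cite{Ma}, a linearly reductive supergroup scheme in characteristic $p>2$ is purely even. In both cases $\Gamma$ is thus an ordinary linearly reductive group scheme.

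Write $X=\bigoplus U_i\otimes L_i$ with $\Gamma$-modules $U_i$. Then $\Gamma$ acts on $\bigoplus U_i\otimes J_i$, commuting with $\sigma$, and the surjections of Lemma~\ref{lem:lift} are $\Gamma$-equivariant. So the lifts of $c$ and of the $y_d$ can be chosen $\Gamma$-invariant. Add copies of $J_p$ as in Section~\ref{sec:lift}, with $\Gamma$ acting trivially on them. This gives an $n$-color model $h'$, on a space $V$, with
\[
t_{h'}(\k\F_k)\subseteq(V^{\otimes k})^{\stab(h')}\subseteq(V^{\otimes k})^{\Gamma\times\langle\sigma\rangle}.
\]
On the first space the bilinear form has rank $\rk(M_{f,k})$, by \eqref{eq:gram}. The last space maps to $(X^{\otimes k})^\Gamma$ by a map that preserves the form, and $(X^{\otimes k})^\Gamma$ has dimension $\rk(M_{f,k})$. So the form has this rank on all three spaces.
\end{proof}

Now let $p\ge5$ and $d=p-2$. Let $A$ and $B$ be two copies of $\k^2$ with the determinant form, and give $V=A\otimes B$ the product form. Then $SL(A)\times SL(B)$ is a double cover of $SO(V)$, and $O(V)$ is generated by $SO(V)$ and the flip of the two factors.

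Let $N_A\subseteq A^{\otimes d}$ and $N_B\subseteq B^{\otimes d}$ be the spaces of symmetric tensors. As $d<p$, they are nondegenerate direct summands of dimension $p-1$, isomorphic to $S^dA$ and $S^dB$. The elements of $N_A\otimes N_B$ are symmetric tensors in $V^{\otimes d}$. We identify them with maps $\tau:N_A\to N_B$, so that $\langle\tau,\tau\rangle=\pm\tr(\tau^*\tau)$ with $\tau^*$ the adjoint. Define a $4$-color model $h$ by letting $h_d$ be the identity map and all other vertex tensors zero. Then $\langle h_d,h_d\rangle=\pm(p-1)\ne0$.

\begin{lemma}\label{lem:small}
For this model, $\rk(M_{f_h,k})\le q_2^{2k}$ for all $k$, and $\rk(M_{f_h,2})\le1$.
\end{lemma}

\begin{proof}
Let $\sigma$ act on $A$ and $B$ by the same Jordan block. It fixes $h$, and $\ol V=L_2\otimes L_2$. So the first bound is \eqref{eq:upper}.

Both $\ol{N_A}$ and $\ol{N_B}$ are isomorphic to $L_{p-1}$, whose tensor square is $\one$. Hence $\ol{h_d}\otimes\ol{h_d}$ is the tensor product of a morphism $\one\to\ol A^{\otimes2d}$ and a morphism $\one\to\ol B^{\otimes2d}$. The form and $c$ factor in the same way. If a $2$-fragment has a nonzero value, then all its unlabeled vertices have degree $d$. Since $d$ is odd, their number is even. So its value under $t_{\ol h}$ is the tensor product of morphisms $\one\to\ol A\otimes\ol A$ and $\one\to\ol B\otimes\ol B$. The space $\Hom(\one,L_2\otimes L_2)$ has dimension one, and the second bound follows.
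\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordinary} for $p\ge5$]
Suppose that $h'$ is a $4$-color model with $f_{h'}=f_h$ that satisfies \eqref{eq:nu}. We may assume that it lives on $V$. Put $H=\stab(h')$ and $H^+=H\cap SO(V)$, and let $\tilde H$ be the preimage of $H^+$ in $SL(A)\times SL(B)$. We will show that $\nu_2(H)\ge2$, contradicting Lemma~\ref{lem:small}.

Since $q_2^2<4$, Lemmas~\ref{lem:ordgrowth} and~\ref{lem:small} show that $H$ is not linearly reductive. Then neither is $\tilde H$. By Nagata's theorem, $\tilde H$ contains a subgroup scheme isomorphic to $\alpha_p$ or $\Z/p$ \cite[IV, \S3, 3.6 and 3.7]{DG}. Take a generator of its Lie algebra in the first case, and the logarithm of a generator in the second. This gives a nonzero pair $(e_A,e_B)$ of nilpotent elements of $\mathfrak{sl}(A)$ and $\mathfrak{sl}(B)$. Its action commutes with all $\tilde H$-equivariant maps between symmetric powers of $A$ and $B$ of degree less than $p$. By symmetry we may assume that $e_A\ne0$.

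\emph{We claim that $N_A\cong N_B$ as $\tilde H$-modules.} The orthogonal projection $Q$ of $V^{\otimes d}$ onto $N_A\otimes N_B$ commutes with $O(V)$. By the First Fundamental Theorem, which is valid for odd $p$ \cite[Section~5]{DP}, it is a linear combination of fragments without unlabeled vertices. The tensor $\tau=Qh'_d$ is $H$-invariant. Moreover, $\langle\tau,\tau\rangle=\langle h'_d,Qh'_d\rangle$ is the value of $f_{h'}$ on a fixed linear combination of graphs. So it equals $\langle h_d,Qh_d\rangle\ne0$.

The endomorphism $\tau^*\tau$ of $N_A$ commutes with $e_A$, which has a single Jordan block on $N_A$. It is therefore a scalar plus a nilpotent map. Its trace is nonzero, so it is invertible. Hence $\tau$ is an isomorphism, which proves the claim and shows that $e_B\ne0$.

\emph{Next we claim that $A\cong\chi\otimes B$ for a character $\chi$ of $\tilde H$.} Identify $N_A$ and $N_B$ through $\tau$, and call this module $N$. The images $\mathfrak a,\mathfrak b\subseteq\End(N)$ of $\mathfrak{sl}(A)$ and $\mathfrak{sl}(B)$ are $\tilde H$-stable copies of $\mathfrak{sl}_2$. Both contain the common image $e$ of $e_A$ and $e_B$.

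If $\mathfrak a=\mathfrak b$, we get an equivariant isomorphism $\mathfrak{sl}(A)\to\mathfrak{sl}(B)$ of Lie algebras. It is conjugation by a linear isomorphism $g:A\to B$. Only scalars centralize $\mathfrak{sl}(B)$, so $g$ spans an $\tilde H$-stable line in $\Hom(A,B)$, as required.

If $\mathfrak a\ne\mathfrak b$, then $\mathfrak a\cap\mathfrak b$ is a proper subalgebra of $\mathfrak{sl}_2$ containing the nilpotent element $e$. It is either $\k e$ or a Borel subalgebra with derived algebra $\k e$. In both cases $\k e$ is $\tilde H$-stable. So the lines $e_AA$ and $e_BB$ are stable, say with characters $\chi_A$ and $\chi_B$. If $x$ spans $e_AA$, then the kernel of $e^2$ on $N\cong S^dA$ is $x^{d-1}A\cong\chi_A^{d-1}\otimes A$. The same kernel is isomorphic to $\chi_B^{d-1}\otimes B$. This proves the second claim.

It follows that $V\cong\chi\oplus(\chi\otimes S^2B)$ over $H^+$. Both summands are indecomposable, the second because $e_B$ has a single Jordan block on it. The index $[H:H^+]$ is at most $2$, so $V$ is a direct summand of the $H$-module induced from its restriction to $H^+$. If $V$ were indecomposable over $H$, it would be a summand of the module induced from one of the two pieces. All its indecomposable summands over $H^+$ would then have the same dimension, whereas they have dimensions $1$ and $3$.

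So $V$ is the direct sum of two nonzero $H$-submodules, and their dimensions are nonzero in $\k$. The two projections show that the trace form on $\End_H(V)$ has rank at least $2$. The bilinear form on $(V\otimes V)^H\cong\End_H(V)$ differs from the trace form by transposition of one argument, so it has the same rank. Hence $\nu_2(H)\ge2$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:ordinary} keeps the number of colors fixed, as do Theorems~\ref{thm:main} and~\ref{thm:DR}. We do not know whether, for $p\ge5$, equation \eqref{eq:nu} can always be achieved by a model $h'$ with more colors.
\end{rem}

\end{document}
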